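\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Simple Lower Bounds for Streaming SVMs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the space needed to train a bias-regularized SVM in one pass over the data. Andoni, Burns, Li, Mahabadi and Woodruff showed that minimizing the objective to within $\eps$ takes $\Omega(1/\sqrt\eps)$ space, for constant regularization and dimension $d=\Theta(\log(1/\eps))$. We give a one-page proof, in which the optimum is chosen in advance and verified by completing a square. It yields the stronger bound of $\Omega(d/\sqrt\eps)$ bits.

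We also reprove their $\widetilde\Omega(d/\eps^2)$ bound for point estimation, using a finite difference and Parseval's identity in place of eigenvalue estimates. Finally, combining the two arguments raises the optimization bound to $\widetilde\Omega(d/\eps)$ on longer streams. This matches stochastic gradient descent up to logarithmic factors.
\end{abstract}

\section{Introduction}

A Support Vector Machine (SVM) fits a linear classifier to labelled points $(x_j,y_j)\in\R^d\times\{-1,+1\}$, $j\in[n]$, with $\|x_j\|\le1$. Write $w=(\theta,b)\in\R^d\times\R$ for the parameters and put $z_j=y_j(x_j,1)$. The bias-regularized objective is
\[
F_\lambda(w)=\frac\lambda2\|w\|^2+\frac1n\sum_{j=1}^n\max\{0,\,1-w\cdot z_j\}.
\]
We call $w\cdot z_j$ the \emph{margin} of point $j$, and we call $\hat w$ \emph{$\eps$-optimal} if $F_\lambda(\hat w)\le\min F_\lambda+\eps$. Unmarked norms are Euclidean, and $\log$ has base $2$.

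Andoni et al.~\cite{ABLMW} asked how much memory is needed when the points arrive in a stream. They considered two tasks: \emph{optimization}, where the algorithm must output an $\eps$-optimal $\hat w$, and \emph{point estimation}, where it must approximate the loss at a query given after the stream. In this note we simplify their high-dimensional lower bounds for both tasks. We do not revisit their algorithms or their results for constant $d$.

Throughout, an algorithm uses $S$ bits if it has at most $2^S$ memory states. It may know all the parameters of the problem, and its random bits are free.

\subsection{Our Results}

\subparagraph*{Optimization.}
The main theorem we reprove is the optimization lower bound of \cite[Theorems 1.2 and 3.2]{ABLMW}. We obtain it in the following form.

\begin{theorem}[main theorem]\label{thm:main}
Let $0<\lambda\le10^{-3}$, $4/\lambda\le n\le 1/(8\sqrt{\lambda\eps})$ and $d\ge33\ln n$. A one-pass algorithm that, on every stream of $n$ points in dimension $d$, outputs an $\eps$-optimal $\hat w$ with probability at least $0.9$ must use at least $nd/72$ bits.
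\end{theorem}

To recover the original statement, take $\lambda=10^{-4}$, $\eps$ small, $n=\lfloor1/(20\sqrt\eps)\rfloor$ and $d=\lceil33\ln n\rceil$. The bound is then $\Omega(\eps^{-1/2}\log n)$ bits, that is, $\Omega(\eps^{-1/2})$ words of $O(\log n)$ bits.

With more points, the same construction reaches the right exponent. This closes, up to logarithmic factors, the gap between $\eps^{-1/2}$ and $\eps^{-1}$ that \cite{ABLMW} left open in high dimensions.

\begin{theorem}\label{thm:long}
Fix $0<\lambda\le10^{-3}$. For all small enough $\eps$ there is an $n=O(1/\eps)$ such that, for every $d\ge2\log(1/\eps)$, an algorithm as in Theorem~\ref{thm:main} must use $\Omega(d/(\eps\log^5(1/\eps)))$ bits. The implied constants depend on $\lambda$.
\end{theorem}

\subparagraph*{Point estimation.}
For a constant $p\ge0$, let $\phi(t)=t^p$ for $t>0$ and $\phi(t)=0$ for $t\le0$. As in \cite{ABLMW}, the quantity to be estimated is\footnote{For $p=0$, the convention $\phi(0)=1$ replaces $F_0(\theta,0)$ by $1-F_0(-\theta,0)$, which is an equivalent problem.}
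\[
F_p(\theta,0)=\frac1n\sum_{j=1}^n\phi(-\theta\cdot x_j).
\]
The next theorem is \cite[Theorem 2.11]{ABLMW}, with explicit logarithmic factors and an explicit normalization. We discuss the normalization at the end of Section~\ref{sec:pe}.

\begin{theorem}\label{thm:pe}
For every $p\ge0$ there are $C\in(0,1]$ and $\eps_0>0$ with the following property. Let $\eps\in(0,\eps_0)$, $d_0=2\log\bigl(C/(\eps\log^{2p+1}(1/\eps))\bigr)$, $d\ge d_0$ and $n\ge2^{d_0}$. Consider a sketch of $n$ points in $\{0,1\}^d$ that, for each fixed $\theta$ with $\|\theta\|_1\le1$, estimates $F_p(\theta,0)$ to within $\eps$ with probability at least $2/3$. Then the sketch has $\Omega_p(d/(\eps^2\log^{4p+4}(1/\eps)))$ bits.
\end{theorem}

\subsection{Related Work}

\subparagraph*{SVMs and subspace sketches.}
For optimization, sampling followed by stochastic gradient descent uses $\widetilde O(d/(\lambda\eps))$ space \cite{Pegasos,ABLMW}. The work closest to Theorem~\ref{thm:main} is \cite{ABLMW} itself, and we know of no other proof of their bound. Later lower bounds for optimizing classification losses, such as \cite{WY,CGW}, concern relative error and other objectives.

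The point estimation bound of \cite{ABLMW} builds on the spectral analysis of Li, Wang and Woodruff~\cite{LWW}, and adds a separate estimate of oscillatory integrals for even $p$. The bound for logistic loss in \cite{DDK} is also derived from \cite{LWW}. In constant dimension, Li, Lin and Woodruff~\cite{LLW} obtained nearly tight bounds using spherical harmonics. Recently Li~\cite{Li} strengthened the for-all, relative-error bound of \cite{LWW}. That proof also attaches many hidden signs to the points of a cube and ends with Parseval's identity, but it still needs an eigenvalue estimate.

\subparagraph*{Reconstruction attacks.}
Several of our steps are known in data privacy. Recovering most of a bit vector from noisy Fourier coefficients is the attack of Dwork and Yekhanin~\cite{DY}. Kasiviswanathan, Rudelson and Smith~\cite{KRS} consider records with a public and a secret part, and derive linear equations in the secrets from the minimizer of a differentiable loss. Liberty et al.~\cite{LMTU} turn reconstruction attacks into space lower bounds. Writing parity as a linear combination of threshold functions is classical in circuit complexity; see, e.g., \cite{HMPST}.

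\subsection{Techniques}

All three proofs reduce from the standard average-case form of \textsc{Indexing}. Its short proof is in Appendix~\ref{apx:index}.

\begin{lemma}\label{lem:index}
Alice holds $M$ uniformly random bits and sends $S$ bits to Bob, using shared randomness. If Bob can guess her bits so that the expected fraction of errors is at most $1/4$, then $S\ge M/6$.
\end{lemma}

\subparagraph*{Optimization lower bound.}
We keep the plan of \cite{ABLMW}: Bob appends points so that only one of Alice's points affects the optimum, and strong convexity forces the output to be near that optimum. They fix Bob's points and then solve for the optimum. This takes the KKT conditions, a case analysis of the slack variables, and two one-variable minimizations, one with the queried point present and one with it absent (their Lemmas 3.3--3.5).

We make two changes. First, Bob picks the classifier he wants and then appends points whose vectors $z_j$ add up to a multiple of it. No point has margin exactly $1$, so the objective is an explicit quadratic near the optimum and there is nothing to solve. Second, the queried point is always present, and Alice's bits are stored in its coordinates. This leaves a single case, and it gains the factor $d$.

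\subparagraph*{Point estimation lower bound.}
We do not analyze the matrix $(\phi(v\cdot a))_{v,a}$ on the cube. An inner product on the $k$-dimensional cube takes only $k+1$ values, and shifted copies of $\phi$ reveal how often each value occurs. In particular they reveal the average of $(-1)^{v\cdot a}$. The resulting matrix is the Hadamard matrix, whose rows are exactly orthogonal. The same argument covers every $p$.

\subparagraph*{Open Problems.}
We have not tried to optimize the logarithmic factors in Theorems~\ref{thm:long} and~\ref{thm:pe}. We also leave open whether $\widetilde\Theta(d/(\lambda\eps))$ is the right bound for optimization as $\lambda\to0$.

\section{Optimization}\label{sec:opt}

This section proves Theorem~\ref{thm:main}. Its only outside ingredients are Lemma~\ref{lem:index} and Hoeffding's inequality.

\subsection{Preliminaries for the lower bound}

The following is the usual duality certificate for SVMs, in the case where every multiplier is $0$ or $1/n$.

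\begin{lemma}\label{lem:square}
Let $A\subseteq[n]$ and $w_A=\frac1{\lambda n}\sum_{j\in A}z_j$. Suppose that, under $w_A$, the points in $A$ have margin at most $1$ and the other points have margin at least $1$. Then every $\eps$-optimal $\hat w$ satisfies $\|\hat w-w_A\|^2\le2\eps/\lambda$.
\end{lemma}

\begin{proof}
Let $G(w)=\frac\lambda2\|w\|^2+\frac1n\sum_{j\in A}(1-w\cdot z_j)$. Then $G\le F_\lambda$ everywhere, and the hypothesis gives equality at $w_A$. Completing the square,
\[
F_\lambda(w_A)+\eps\ \ge\ F_\lambda(\hat w)\ \ge\ G(\hat w)\ =\ F_\lambda(w_A)+\frac\lambda2\|\hat w-w_A\|^2.\qedhere
\]
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r=\lceil n/3\rceil$, $m=n-2r$ and $k=\lfloor(d-1)/2\rfloor$. Since $n\ge4000$, we have $m\ge n/4$ and $k\ge\max\{d/3,\,16\ln n\}$. We work in $\R\times\R^k\times\R^k$, adding a zero coordinate if $d$ is even.

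Fix unit vectors $u_1,\dots,u_m\in\R^k$ with $u_i\cdot u_j\le1/2$ for $i\ne j$. They exist because, by Hoeffding's inequality, two random vectors in $\{\pm1/\sqrt k\}^k$ violate this condition with probability at most $e^{-k/8}\le n^{-2}$.

\medskip\noindent\textbf{The stream.}
Alice holds random $s_1,\dots,s_m\in\{\pm1\}^k$. She runs the algorithm on the points
\[
x_j=\tfrac12\bigl(1,\ u_j,\ s_j/\sqrt k\bigr),\qquad y_j=+1\qquad(j\in[m]),
\]
and sends its memory state to Bob. To learn $s_i$, Bob sets $t=8(1,-u_i,0)$ and continues the run with
\begin{equation}\label{eq:bob}
r\text{ copies of }\Bigl(\frac{\lambda n}{r}\,t,\ +1\Bigr)\qquad\text{and}\qquad r\text{ copies of }(0,\,-1).
\end{equation}
All points lie in the unit ball, because $\|t\|^2=128$ and $\lambda n/r\le3\lambda$. The vectors $z_j$ of Bob's points sum to $\lambda n\,(t,0)$.

\medskip\noindent\textbf{The optimum.}
Let $A$ consist of Bob's points and point $i$. Then
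\[
w_A=(t,0)+\frac{z_i}{\lambda n}.
\]
Under $(t,0)$, Bob's points have margin at most $3\lambda\|t\|^2<1/2$. Alice's point $j$ has margin $4(1-u_i\cdot u_j)$, which is $0$ for $j=i$ and at least $2$ otherwise. Every $z_j$ has norm at most $\sqrt2$, so adding $z_i/(\lambda n)$ changes each margin by at most $2/(\lambda n)\le1/2$. Hence Lemma~\ref{lem:square} applies.

\medskip\noindent\textbf{Decoding.}
The third block of $w_A$ is $s_i/(2\lambda n\sqrt k)$, and Bob guesses $s_i$ by the signs of that block of the output $\hat w$. Each wrong sign contributes at least $1/(4\lambda^2n^2k)$ to $\|\hat w-w_A\|^2$. So if $\hat w$ is $\eps$-optimal, the number of wrong signs is at most
\[
4\lambda^2n^2k\cdot\frac{2\eps}{\lambda}=8\lambda\eps n^2k\le\frac k8 .
\]
Bob does this for every $i$, each time starting from Alice's state. Each run sees a valid stream of $n$ points chosen independently of the algorithm's randomness, so it fails with probability at most $0.1$. The expected fraction of errors is therefore at most $0.1+1/8<1/4$, and Lemma~\ref{lem:index} gives $S\ge mk/6\ge nd/72$.
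\end{proof}

\section{Point Estimation}\label{sec:pe}

This section proves Theorem~\ref{thm:pe} and is independent of Section~\ref{sec:opt}. Implied constants may depend on $p$.

\subsection{Parity from shifted losses}

\begin{lemma}\label{lem:parity}
For every integer $K\ge1$ there are $O(K)$ pairs $(\alpha,\beta)$ with $|\alpha|K+|\beta|\le1$ such that the following holds. For any random variable $T\in\{0,\dots,K\}$, estimates of the numbers $\E\phi(\alpha T+\beta)$ to within $\eps$ determine $\E(-1)^T$ to within $O(K^{2p+1}\eps)$.
\end{lemma}

\begin{proof}
Let $q=\lceil p\rceil+1$ and $L=4(2q)^qK$. For integers $\sigma$ define
\[
g(\sigma)=\sum_{\ell=0}^q(-1)^\ell\binom q\ell\,\phi(L\sigma+1-2\ell).
\]
Then $g(\sigma)=0$ for $\sigma<0$, and $g(0)=\phi(1)=1$. For $\sigma\ge1$ all the arguments are at least $L/2$, so $g(\sigma)$ is a $q$-th difference of $t^p$ with step $2$. By the mean value theorem for differences, there is a $\xi\ge L/2$ with
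\[
|g(\sigma)|=2^q|\phi^{(q)}(\xi)|\le(2q)^q\xi^{p-q}\le\frac{(2q)^q}{\xi}\le\frac1{2K}.
\]
Thus the matrix $\Gamma_{\tau\sigma}=g(\sigma-\tau)$, $0\le\tau,\sigma\le K$, has unit diagonal, and the other entries of each row have total absolute value at most $1/2$. It follows that $\|\Gamma^{-1}\|_{\infty\to\infty}\le2$.

Let $\pi_\sigma=\Pr[T=\sigma]$ and $B=3LK$. Since $\phi$ is positively homogeneous,
\[
(\Gamma\pi)_\tau=\E g(T-\tau)=B^p\sum_{\ell=0}^q(-1)^\ell\binom q\ell\,\E\phi\Bigl(\frac LB\,T+\frac{1-2\ell-L\tau}{B}\Bigr).
\]
These are our pairs $(\alpha,\beta)$, and they satisfy $|\alpha|K+|\beta|\le(2LK+2q)/B\le1$. The estimates give each entry of $\Gamma\pi$ to within $2^qB^p\eps$, and hence each entry of $\pi$ to within $2^{q+1}B^p\eps=O(K^{2p}\eps)$. Finally, $\E(-1)^T=\sum_\sigma(-1)^\sigma\pi_\sigma$.
\end{proof}

\subsection{Lower bound in high dimensions}

For a function $f$ on $\{0,1\}^k$, let $\hat f(v)=\E_a[(-1)^{v\cdot a}f(a)]$, where $a$ is uniform. Parseval's identity states that $\E_af(a)^2=\sum_v\hat f(v)^2$.

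\begin{proof}[Proof of Theorem~\ref{thm:pe}]
Put $k=\lfloor d_0\rfloor-2$, $N=2^k$ and $D=d-k-1$. Since $d\ge k+2$, we have $D\ge d/(k+2)$. Alice holds random functions $s_1,\dots,s_D\colon\{0,1\}^k\to\{0,1\}$. Her data set has $\lfloor n/N\rfloor$ copies of each point
\[
x_a=\bigl(1,\ a,\ s_1(a),\dots,s_D(a)\bigr),\qquad a\in\{0,1\}^k,
\]
and is filled up with zero vectors. The $x_a$ make up a known fraction, at least $1/2$, of the data. So a sketch estimates $\E_a\phi(-\theta\cdot x_a)$ to within $2\eps$. Alice sends $O(k)$ independent sketches, and Bob answers each query by their median. For a suitable constant, any fixed list of $O(kN)$ queries is then answered correctly with probability at least $0.9$.

To learn $s_j$, let $f=(-1)^{s_j}$. For each $v\in\{0,1\}^k$, Bob applies Lemma~\ref{lem:parity} with $K=k+1$ to
\[
T=v\cdot a+s_j(a),\qquad\text{for which}\qquad\E(-1)^T=\hat f(v).
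\]
The required queries are allowed, because $\alpha T+\beta=-\theta\cdot x_a$ for $\theta=-(\beta,\alpha v,\alpha e_j)$, and $\|\theta\|_1\le|\beta|+|\alpha|K\le1$. Thus, with probability at least $0.9$, he learns all $N$ Fourier coefficients of $f$ to within $\delta=O(k^{2p+1}\eps)$.

Let $\tilde f$ be the function with the estimated coefficients. Since $N\le2^{d_0}$ and $k\le2\log(1/\eps)$, Parseval's identity gives
\[
\E_a\bigl(\tilde f(a)-f(a)\bigr)^2\le N\delta^2=O(C^2)\le1/8
\]
for $C$ small enough. So the sign of $\tilde f$ differs from $f$ on at most $1/8$ of the cube. Over all $j$, the expected fraction of errors is below $1/4$. Lemma~\ref{lem:index} gives $O(k)\cdot S\ge ND/6$. Hence $S=\Omega(Nd/k^2)$, and $N\ge2^{d_0}/8$ yields the stated bound.
\end{proof}

\subparagraph*{Normalization.}
The statement of \cite[Theorem 2.11]{ABLMW} puts no bound on $\theta$. Dividing our points by $\sqrt d$ and multiplying our queries by $\sqrt d$ places the data in the unit ball and gives that statement, with $|\theta\cdot x_j|\le1$ throughout.

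If the queries must also lie in the Euclidean unit ball, use only $\lceil d_0\rceil$ coordinates and divide the points by $\lceil d_0\rceil^{1/2}$. This changes $\eps$ by a polylogarithmic factor and gives $\Omega(1/(\eps^2\polylog(1/\eps)))$ bits. Under this stricter normalization, the extra factor $d$ is false for $p=1$ and large $d$. Indeed, one can sample $O(\eps^{-2})$ points and keep a sketch \cite{AMS} of each with $O(\eps^{-2})$ coordinates. This preserves each inner product with $\theta$ up to expected error $\eps/10$. Since $\phi$ is $1$-Lipschitz, it solves the problem in $\eps^{-4}\polylog(nd/\eps)$ bits, which is far below $d/\eps^2$ when $d=\eps^{-3}$ and $n$ is polynomial in $1/\eps$.

\section{Optimization on Longer Streams}

Bob can also choose a classifier under which a whole halfspace of Alice's points has margin below $1$. The optimum then reveals the sum of those points, and we can decode as in Section~\ref{sec:pe}. Implied constants in this section may depend on $\lambda$.

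\begin{proof}[Proof of Theorem~\ref{thm:long}]
For a small constant $c\in(0,1)$, put
\[
k=\Bigl\lfloor\log\frac{c}{\eps\log^4(1/\eps)}\Bigr\rfloor,\quad N=2^k,\quad D=d-k-1\ge d/2,\quad r=\lceil2kN/\lambda\rceil,\quad n=N+2r .
\]
Alice holds a random $f\colon\{0,1\}^k\to\{\pm1\}^D$. She inserts the $N$ points $x_a=\frac12(1,\,a/\sqrt k,\,f(a)/\sqrt D)$ with label $+1$. For $v\in\{0,1\}^k$ and $\tau\in\{0,\dots,k\}$, Bob appends the points \eqref{eq:bob} with
\[
t=2\Bigl(1-\frac{\tau+1/2}{k},\ \frac v{\sqrt k},\ 0\Bigr),\qquad\text{so that}\qquad t\cdot x_a=1+\frac{v\cdot a-\tau-1/2}{k}.
\]
Here $\|t\|^2\le8$ and $n\le3r$. So Bob's points lie in the unit ball and have margin at most $24\lambda$ under $(t,0)$.

Let $A$ consist of Bob's points and the $x_a$ with $v\cdot a\le\tau$. Then $w_A=(t,0)+\frac1{\lambda n}\sum_{v\cdot a\le\tau}z_a$. The second term changes each margin by at most $2N/(\lambda n)\le1/(2k)$, so Lemma~\ref{lem:square} applies. The third block of $w_A$ is $\frac N{2\lambda n}P(v,\tau)$, where
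\[
P(v,\tau)=\frac1{\sqrt D}\E_a\bigl[f(a)\,\mathbf 1\{v\cdot a\le\tau\}\bigr].
\]
Thus an $\eps$-optimal output gives $P(v,\tau)$ with Euclidean error at most $\delta=(2\lambda n/N)\sqrt{2\eps/\lambda}=O(k\sqrt\eps)$.

Alice sends the states of $O(k)$ independent runs. For each $(v,\tau)$, Bob selects an estimate that is within $2\delta$ of more than half of the estimates. With probability at least $0.9$, a majority of the runs succeed for every $(v,\tau)$, and then every selected estimate has error at most $3\delta$. With $P(v,-1)=0$, we have
\[
\frac{\hat f(v)}{\sqrt D}=\sum_{\tau=0}^k(-1)^\tau\bigl(P(v,\tau)-P(v,\tau-1)\bigr),
\]
so Bob learns each $\hat f(v)/\sqrt D$ to within $O(k^2\sqrt\eps)$. Let $\tilde f$ have the estimated coefficients. Parseval's identity, applied to each coordinate, gives
\[
\frac1D\E_a\|\tilde f(a)-f(a)\|^2=O(Nk^4\eps)=O(c)\le1/8 .
\]
Taking signs, Bob errs on an expected fraction of at most $0.1+1/8$ of the $ND$ bits. Lemma~\ref{lem:index} gives $S=\Omega(ND/k)=\Omega(d/(\eps\log^5(1/\eps)))$.
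\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:index}}\label{apx:index}

\begin{proof}
Let $s$ be Alice's string, $\Pi$ her message and $R$ all the randomness of the protocol. Let $\rho_i$ be the probability that Bob's guess of $s_i$ is wrong, and let $h$ be the binary entropy function. By subadditivity of entropy, Fano's inequality and the concavity of $h$,
\[
M-S\le H(s\mid\Pi,R)\le\sum_{i=1}^MH(s_i\mid\Pi,R)\le\sum_{i=1}^Mh(\rho_i)\le M\,h(1/4)\le\frac56M.\qedhere
\]
\end{proof}

\end{document}
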